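\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Better Replies, Index and Degree]{Better Replies and the Index/Degree Equivalences for Polytope- and Extensive-form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pahl's theorems that the index and degree of a component of equilibria are preserved by reductions to polytope form, and that in an extensive-form game they can be computed from perturbations of terminal payoffs. The proof rests on the observation that the degree of an open set of strategy profiles is the fixed point index of any continuous map that picks better replies on its boundary.
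\end{abstract}

\maketitle

\section{Introduction}

A component of Nash equilibria with nonzero index or degree survives all small payoff perturbations (cf.\ \citealp{R1994}). Both integers were first defined in the normal form, which can be exponentially larger than the game tree it represents. \citet{P2023} proved two main theorems that make the normal form unnecessary. The first says that identifying equivalent mixed strategies, which turns simplices into polytopes, changes neither integer. The second concerns the degree given by the structure theorem of \citet{GW2002}. That degree uses only terminal payoffs, but it is defined only after the strategy sets have been shrunk into their interiors. The theorem says that if they are shrunk by little, the degrees of the equilibria near a component add up to the normal-form degree of that component. We prove both theorems in full, as Theorems \ref{thm:reduction} and \ref{thm:tree}.

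The proofs in \citet{P2023} pass through a third integer, the index of the best-reply correspondence, which requires the approximation results of \citet{M1989}. They compare it with the other two by means of normal fans, Hausdorff limits of graphs and diagrams in homology. A deformation retraction of the complement of the equilibrium graph shows that the index does not depend on the map used to compute it. Later work refers to that paper for the theory (cf.\ \citealp{PP2025,P2026}), and we know of no other proof of the two theorems.

Our proof replaces these constructions with one inequality. If a continuous map proposes deviations with positive total gain on the boundary of an open set, then two straight-line homotopies identify its fixed point index with the degree. Since the inequality involves only payoffs, it passes from one presentation of a game to another. Identifying strategies and shrinking strategy sets then become two cases of a single statement about affine maps, Proposition \ref{prop:transfer}. A third explicit homotopy deals with arbitrary Nash maps. We take as known only the textbook properties of the degree and index in subsection \ref{sub:top} and the finiteness of the number of equilibrium components. The argument also gives an explicit bound on how far the strategy sets may be shrunk.

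Several ingredients are borrowed. The parametrization of the equilibrium graph is that of \citet{KM1986} and \citet{GW2002}, and the map it leads to is the normal map of \citet{R1992}. \citet{GW1997} identified the normal-form degree with the index of the map of \citet{GPS1993}, and \citet{DG2000} showed that other Nash maps give the same index. The first step in our proof of Proposition \ref{prop:better}, which freezes all payoffs but the bonuses, is also in \citet{P2023}. Invariance is derived from commutativity of the index in \citet{GW2005} and \citet{P2023}. Our inequality is a version for maps of the payoff consistency of vector fields used by \citet{DR2003}, and the weights in Proposition \ref{prop:transfer} are adapted from \citet{N1951}. Lastly, the proof of Proposition \ref{prop:nash} compresses into one formula two ideas, varying the bonuses and moving along rays, from an unpublished argument of Govindan and Wilson presented in \citet{P2023}.

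Section \ref{sec:prelim} fixes notation. Section \ref{sec:poly} treats polytope-form games and contains the first theorem. Section \ref{sec:tree} treats extensive-form games and contains the second. The three homotopies are in the Appendix.

\section{Index and Degree: Preliminaries}\label{sec:prelim}

\subsection{Definitions and Notation}
The players are $n=1,\dots,N$. A \textit{polytope-form game} $V$ consists of nonempty polytopes $P_n\subset\R^{d_n}$ and payoff functions $V_n$ on $P\equiv\times_nP_n\subset\R^d$ that are affine in each $p_n$ separately. The games on $P$ form a finite-dimensional vector space. A normal-form game $\mG$ is the case where $P$ is the product $\Sigma$ of the simplices of mixed strategies.

The set $E(V)$ of equilibria is compact and semi-algebraic, so it has finitely many connected components (cf.\ \citealp{BCR1998}). Open sets and boundaries of subsets of $P$ are always taken relative to $P$. An open $U\subset P$ is \textit{admissible} if $\partial U\cap E(V)=\emptyset$. It \textit{isolates} a component $Q$ if $Q\subset U$ and $\cl(U)\cap E(V)=Q$.

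For $p,x\in P$, the \textit{gain} from $x$ at $p$ is
\[
\gamma_V(p,x)\equiv\sum_n\big[V_n(x_n,p_{-n})-V_n(p)\big].
\]
It is affine in $x$ and vanishes at $x=p$. Moreover, $p\in E(V)$ if and only if $\gamma_V(p,x)\le0$ for all $x\in P$. A \textit{marginal-payoff map} of $V$ is a continuous $v:P\to\R^d$ with $\gamma_V(p,x)=\langle v(p),x-p\rangle$. One always exists: extend each $V_n$ multiaffinely to $\R^d$ and let $v_n$ be its gradient in $p_n$.

The nearest-point retraction $r:\R^d\to P$ satisfies, for $y\in\R^d$ and $p\in P$,
\begin{equation}\label{eq:proj}
r(y)=p\iff\langle y-p,x-p\rangle\le0\ \text{ for all }x\in P.
\end{equation}
Consequently,
\begin{equation}\label{eq:eq}
p\in E(V)\iff r(p+v(p))=p.
\end{equation}
We write $\Phi(p)\equiv r(p+v(p))$ for this map, which is due to \citet{GPS1993}.

\begin{definition}
A continuous $g:P\to P$ \textit{improves on} $B\subset P$ in the game $V$ if $\gamma_V(p,g(p))>0$ for all $p\in B$.
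\end{definition}

In that case $B$ contains no equilibrium of $V$ and no fixed point of $g$. By \eqref{eq:proj} we have $\langle p+v(p)-\Phi(p),p-\Phi(p)\rangle\le0$, that is, $\gamma_V(p,\Phi(p))\ge\Vert\Phi(p)-p\Vert^2$. So $\Phi$ improves on the boundary of every admissible set.

\subsection{Brouwer Degree and Fixed Point Index}\label{sub:top}
Let $\Omega$ be an open subset, possibly unbounded, of a finite-dimensional real vector space. Let $F$ be a continuous map from $\Omega$ to that space with a compact set of zeros. We write $\Deg(F,\Omega)$ for its Brouwer degree over $0$. If $U\subset P$ is open and $g:P\to P$ is continuous with no fixed point in $\partial U$, its fixed point index on $U$ is
\[
I(g,U)\equiv\Deg\big(\mathrm{id}-g\circ r,\ r^{-1}(U)\big).
\]
Another ambient space, such as the affine hull of $P$, or another retraction gives the same number. This and the following facts are in \citet[IV.5 and VII.5]{D1972}.

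\begin{itemize}
\item[(D1)] \textbf{Additivity}: If disjoint open sets $\Omega_1,\dots,\Omega_k\subset\Omega$ cover the zeros of $F$, then $\Deg(F,\Omega)=\sum_j\Deg(F,\Omega_j)$.
\item[(D2)] \textbf{Homotopy}: If the zeros of a homotopy $H$ form a compact subset of $[0,1]\times\Omega$, then $\Deg(H_0,\Omega)=\Deg(H_1,\Omega)$. In particular, $I(g_t,U)$ is constant along a homotopy without fixed points in $\partial U$.
\item[(D3)] \textbf{Product}: If $\A$ is a finite-dimensional vector space and $a\in\A$, the map $(a',y)\mapsto(a'-a,F(y))$ has degree $\Deg(F,\Omega)$ on $\A\times\Omega$.
\item[(D4)] \textbf{Commutativity}: Let $\alpha:P'\to P$ and $k:P\to P'$ be continuous maps of polytopes. If $U\subset P$ is open and $\alpha\circ k$ has no fixed point in $\partial U$, then $I(\alpha\circ k,U)=I(k\circ\alpha,\alpha^{-1}(U))$.
\end{itemize}

\section{Polytope-form Games}\label{sec:poly}

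\subsection{Degree Theory}\label{sub:degree}
The normal-, polytope- and extensive-form degrees all come from the following construction.

\begin{definition}
A \textit{bonus family} is a family of games $V^{a,b}$ on $P$, indexed by $a$ in a finite-dimensional vector space $\A$ and $b\in\R^d$, with marginal-payoff maps
\[
v^{a,b}(p)=v^{a,0}(p)+D(p)b.
\]
Here $v^{a,0}(p)$ is continuous in $(a,p)$, and $D(p)$ is a diagonal matrix whose diagonal entries are positive and continuous in $p$.
\end{definition}

Let $\E\equiv\{(a,b,p)\mid p\in E(V^{a,b})\}$ be the equilibrium graph of such a family. Define $\theta:\E\to\A\times\R^d$ by $\theta(a,b,p)\equiv(a,\,p+v^{a,b}(p))$. By \eqref{eq:eq}, a triple $(a,b,p)$ lies in $\E$ and is sent to $(a,y)$ if and only if $p=r(y)$ and $y=p+v^{a,b}(p)$. Solving for $b$ gives
\[
b=\beta(a,y)\equiv D(r(y))^{-1}\big[y-r(y)-v^{a,0}(r(y))\big].
\]
So $\theta$ is a homeomorphism, with inverse $(a,y)\mapsto(a,\beta(a,y),r(y))$.

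Let $U$ be admissible for $V^{a,b}$. Orient $\E$ by $\theta$, and restrict its projection onto the space of games to the triples with $p\in U$. The \textit{degree of $U$ in the family} is the local degree of this map over $(a,b)$, namely
\begin{equation}\label{eq:deg}
\Deg\big((a',y)\mapsto(a'-a,\ \beta(a',y)-b),\ \ \A\times r^{-1}(U)\big).
\end{equation}
The zeros in \eqref{eq:deg} are the points $\theta(a,b,p)$ with $p\in E(V^{a,b})\cap U$, so they form a compact set. The degree of a component is the degree of any set that isolates it. By (D1) this is well defined, and the degree of $U$ is the sum of the degrees of the components in $U$.

\begin{proposition}\label{prop:better}
Let $V=V^{a,b}$ belong to a bonus family and let $U\subset P$ be open. If $g$ improves on $\partial U$ in $V$, then the degree of $U$ in the family is $I(g,U)$.
\end{proposition}

The proof is in subsection \ref{app:better}. Its point is that, at $p=r(y)\in\partial U$, the direction $g(p)-p$ has positive inner product with $v(p)$ and with itself, but not with $y-p$. Thus $y-p$ is never a convex combination of $v(p)$ and $g(p)-p$.

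We now recall the polytope-form degree $\deg^{PF}$ of \citet{P2023}. Suppose first that each $P_n$ is \textit{standard}: its affine hull is the hyperplane of $\R^{d_n}$ where the coordinates sum to $1$. Then $V_n$ has a unique multilinear extension to $\times_m\R^{d_m}$. Let $v_n$ be the gradient of this extension in $p_n$, and let $p^*_m$ be the average of the vertices of $P_m$. Put
\[
b\equiv v(p^*),\qquad a_n(p)\equiv V_n(p)-\langle b_n,p_n\rangle.
\]
The map $V\mapsto(a,b)$ is a linear isomorphism from the space of games on $P$ onto $\A\times\R^d$, where $\A$ is the subspace of games with $v(p^*)=0$. It makes the games on $P$ a bonus family in which $D(p)$ is the identity matrix, and $\deg^{PF}_V$ is the degree in this family. When $P=\Sigma$, the map $\theta$ is the homeomorphism of \citet{KM1986}. So the normal-form degree $\deg^{KM}_{\mG}$ is $\deg^{PF}_{\mG}$ by definition.

For general $P$, choose affine bijections $e_n$ from $P_n$ onto standard polytopes and let $e\equiv\times_ne_n$. The construction is carried over to $P$ by $e$, so that $\deg^{PF}_V(U)\equiv\deg^{PF}_{V\circ e^{-1}}(e(U))$.

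\begin{corollary}\label{cor:better}
Let $V$ be a polytope-form game and let $U\subset P$ be open.
\begin{enumerate}
\item If $g$ improves on $\partial U$, then $\deg^{PF}_V(U)=I(g,U)$.
\item If $U$ is admissible, then $\deg^{PF}_V(U)$ does not depend on $e$, and it equals the degree of $U$ in any bonus family containing $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $e\circ g\circ e^{-1}$ improves on $\partial e(U)$ in $V\circ e^{-1}$. By Proposition \ref{prop:better} and (D4), $\deg^{PF}_V(U)=I(e\circ g\circ e^{-1},e(U))=I(g,U)$. By (1) and Proposition \ref{prop:better}, all the numbers in (2) equal $I(\Phi,U)$.
\end{proof}

\subsection{Index Theory}
A \textit{Nash map} on $P$ is a continuous function $f$ that assigns a point $f(V,p)\in P$ to each game $V$ on $P$ and each $p\in P$, with $f(V,p)=p$ exactly when $p\in E(V)$. The \textit{index} of a component $Q$ is $\ind_V(Q)\equiv I(f(V,\cdot),U)$, where $U$ isolates $Q$. By the next proposition, the choice of $f$ does not matter.

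\begin{proposition}\label{prop:nash}
If $f$ is a Nash map and $U$ is admissible for $V$, then $I(f(V,\cdot),U)=\deg^{PF}_V(U)$.
\end{proposition}

A Nash map need not improve on $\partial U$, so Corollary \ref{cor:better} does not apply to it directly. In subsection \ref{app:nash} we deform it into $\Phi$ without changing its fixed points.

\subsection{Invariance of Index and Degree}
The next proposition gives both theorems. It says that a game can be pulled back along affine maps without changing the degree, as long as a better reply remains available at each boundary point.

\begin{proposition}\label{prop:transfer}
Let $V$ be a game on $P$ and let $\alpha_n:P'_n\to P_n$ be affine maps of polytopes. Put $\alpha\equiv\times_n\alpha_n$ and $V'\equiv V\circ\alpha$. Let $U\subset P$ be open, and suppose that
\begin{equation}\label{eq:star}
\text{for each }p\in\partial U\text{ there is }x\in P'\text{ with }\gamma_V(p,\alpha(x))>0.
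\end{equation}
Then $U$ is admissible for $V$, the set $U'\equiv\alpha^{-1}(U)$ is admissible for $V'$, and $\deg^{PF}_V(U)=\deg^{PF}_{V'}(U')$.
\end{proposition}

\begin{proof}
Let $\rho(p)$ be the distance from $p\in P$ to $\partial U$, with $\rho\equiv1$ if $\partial U=\emptyset$. With $x$ ranging over the vertices of $P'$, put
\[
w_x(p)\equiv\rho(p)+\max\{0,\gamma_V(p,\alpha(x))\},\qquad
k(p)\equiv\frac{\sum_xw_x(p)\,x}{\sum_xw_x(p)}.
\]
Since $\gamma_V(p,\alpha(\cdot))$ is affine, the point $x$ in \eqref{eq:star} can be taken to be a vertex. So the denominator never vanishes, and $k:P\to P'$ is continuous. For $p\in\partial U$,
\[
\gamma_V\big(p,\alpha(k(p))\big)=\frac{\sum_xw_x(p)^2}{\sum_xw_x(p)}>0.
\]
Thus $\alpha\circ k$ improves on $\partial U$ in $V$. Now $\gamma_{V'}(p',x')=\gamma_V(\alpha(p'),\alpha(x'))$ for all $p',x'\in P'$, and $\alpha(\partial U')\subset\partial U$ by continuity. So the same inequality, at $p=\alpha(p')$, says that $k\circ\alpha$ improves on $\partial U'$ in $V'$. Both sets are therefore admissible, and Corollary \ref{cor:better} and (D4) give
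\[
\deg^{PF}_V(U)=I(\alpha\circ k,U)=I(k\circ\alpha,U')=\deg^{PF}_{V'}(U').\qedhere
\]
\end{proof}

A game $V$ on $P$ is a \textit{reduction} of a game $V'$ on $P'$ if $V'=V\circ q$, where the \textit{reduction map} $q\equiv\times_nq_n$ is a product of affine surjections $q_n:P'_n\to P_n$. The \textit{reduced polytope form} of a normal-form game is the reduction that identifies two mixed strategies whenever they give every player the same payoff against every profile of the opponents.

\begin{theorem}[\citealp{P2023}]\label{thm:reduction}
Let $V$ be a reduction of $V'$ with reduction map $q$, and let $Q$ be a component of $E(V)$. Then $X\equiv q^{-1}(Q)$ is a component of $E(V')$, and
\[
\ind_V(Q)=\deg^{PF}_V(Q)=\deg^{PF}_{V'}(X)=\ind_{V'}(X).
\]
In particular, if $V$ is the reduced polytope form of a normal-form game $\mG$, then
\[
\ind_V(Q)=\deg^{PF}_V(Q)=\deg^{KM}_{\mG}(X)=\ind_{\mG}(X).
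\]
\end{theorem}

\begin{proof}
The map $q$ is onto and preserves gains, so $E(V')=q^{-1}(E(V))$. Suppose $X$ were the union of two disjoint nonempty compact sets. Each fiber over $Q$ is convex and would lie in one of them, so their images would disconnect $Q$. Hence $X$ is connected. Any connected subset of $E(V')$ containing $X$ is mapped into $Q$, so $X$ is a component.

Let $U$ isolate $Q$. Then $q^{-1}(U)$ isolates $X$. Condition \eqref{eq:star} holds for $\alpha=q$, because $q$ is onto and $\partial U$ contains no equilibrium. Proposition \ref{prop:transfer} gives the middle equality, and Proposition \ref{prop:nash} gives the outer two.
\end{proof}

\section{Extensive-form Games}\label{sec:tree}

\subsection{The Enabling Form}
Fix a finite game tree with perfect recall, with terminal nodes $Z$ and terminal payoffs $G\in\mathcal G\equiv\R^{N|Z|}$. Let $\mG$ be the normal form. Let $\mu(z)>0$ be the product of the probabilities of Nature's moves on the path to $z$.

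Write $\ell_n(z)$ for the last action of player $n$ on that path, with $\ell_n(z)=\emptyset$ if there is none. Let $L_n$ be the set of last actions of $n$, and let $Z_n(i)\equiv\ell_n^{-1}(i)$ for $i\in L_n$. By perfect recall, player $n$ takes the same actions on the paths to all nodes of $Z_n(i)$, and the set $S_n(i)$ of pure strategies that choose all these actions is nonempty. Define
\[
q^e_n(\sigma_n)\equiv\big(\sigma_n(S_n(i))\big)_{i\in L_n},\qquad C_n\equiv q^e_n(\Sigma_n)\subset\R^{L_n}.
\]
The polytope $C_n$ is the \textit{enabling strategy set} of \citet{GW2002}. Equivalently, it is the projection on last actions of the realization plans of \citet{vS1996}. With the convention $p_m(\emptyset)=1$, the \textit{enabling form} of $G$ is the game on $C\equiv\times_nC_n$ with payoffs
\[
V^e_n(p)\equiv\sum_{z\in Z}G_n(z)\,\mu(z)\prod_mp_m(\ell_m(z)).
\]
Let $q^e\equiv\times_nq^e_n$. At $p=q^e(\sigma)$, the coefficient of $G_n(z)$ is the probability of $z$ under $\sigma$. So $V^e$ is a reduction of $\mG$ with reduction map $q^e$. A marginal-payoff map of $V^e$ is given by
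\[
\nu^G_{n,i}(p)\equiv\sum_{z\in Z_n(i)}G_n(z)\,\pi_n(z,p),\qquad
\pi_n(z,p)\equiv\mu(z)\prod_{m\ne n}p_m(\ell_m(z)).
\]

\subsection{The Govindan--Wilson Degree}
For $\e>0$, let $C^\e_n$ be any polytope in the relative interior of $C_n$ at Hausdorff distance at most $\e$ from $C_n$. Let $V^\e$ be the restriction of $V^e$ to $C^\e\equiv\times_nC^\e_n$. Its equilibria are the \textit{$\e$-restricted equilibria} of $G$.

Let $b_n(i)$ be the average of $G_n$ over $Z_n(i)$, and put $a_n(z)\equiv G_n(z)-b_n(\ell_n(z))$, with $b_n(\emptyset)=0$. The map $G\mapsto(a,b)$ is a linear isomorphism from $\mathcal G$ onto $\A\times(\times_n\R^{L_n})$, where $\A$ is now the subspace of $\mathcal G$ on which all these averages vanish. We have
\[
\nu^G_{n,i}(p)=\nu^a_{n,i}(p)+D_{n,i}(p)\,b_n(i),\qquad D_{n,i}(p)\equiv\sum_{z\in Z_n(i)}\pi_n(z,p).
\]
Each coordinate $p_m(j)$ is nonnegative on $C_m$ and equals $1$ somewhere, so it is positive on the relative interior of $C_m$. Hence $D_{n,i}>0$ on $C^\e$. As $G$ varies, the games $V^\e$ therefore form a bonus family on $C^\e$.\footnote{Interiority is used only here. A bonus on terminal nodes is collected only if Nature and the opponents let play reach them, so $D_{n,i}$ may vanish on the relative boundary of $C$.} Its homeomorphism $\theta$ sends $(G,p)$ to the terminal payoffs
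\[
G_n(z)-b_n(i)+p_n(i)+\nu^G_{n,i}(p)\qquad(z\in Z_n(i)),
\]
and leaves $G_n(z)$ unchanged if $\ell_n(z)=\emptyset$. This is the homeomorphism of \citet{GW2002}. The degree in this family is thus the $GW$-degree $\deg^\e_G$ of \citet{P2023}.

\begin{theorem}[\citealp{P2023}]\label{thm:tree}
Let $Q$ be a component of $E(V^e)$, let $W\subset C$ isolate $Q$, and let $X\equiv(q^e)^{-1}(Q)$. There is $\bar\e>0$ such that, for every $\e\in(0,\bar\e)$ and every choice of $C^\e$, the boundary of $W^\e\equiv W\cap C^\e$ in $C^\e$ contains no $\e$-restricted equilibrium, and
\[
\sum_{Q'}\deg^\e_G(Q')=\deg^{KM}_{\mG}(X)=\deg^{PF}_{V^e}(Q).
\]
The sum runs over the components $Q'\subset W^\e$ of $\e$-restricted equilibria of $G$.
\end{theorem}

\begin{proof}
We check \eqref{eq:star} for the set $W$ and the inclusion $\alpha:C^\e\to C$. If $\partial W=\emptyset$, it holds for all $\e$. Otherwise put
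\[
\delta\equiv\min_{p\in\partial W}\max_{x\in C}\gamma_{V^e}(p,x),\qquad
M\equiv\max_{p\in C}\sum_n\Vert\nu^G_n(p)\Vert.
\]
The compact set $\partial W$ contains no equilibrium, so $\delta>0$, and hence $M>0$. Let $\bar\e\equiv\delta/M$ and $\e<\bar\e$. Given $p\in\partial W$, choose $x\in C$ with $\gamma_{V^e}(p,x)\ge\delta$, and $x'\in C^\e$ with $\Vert x'_n-x_n\Vert\le\e$ for all $n$. Then $\gamma_{V^e}(p,x')\ge\delta-\e M>0$, which is \eqref{eq:star}.

By Proposition \ref{prop:transfer}, $W^\e$ is admissible for $V^\e$. Using in turn (D1), Corollary \ref{cor:better}(2), Proposition \ref{prop:transfer} and Theorem \ref{thm:reduction}, we get
\[
\sum_{Q'}\deg^\e_G(Q')=\deg^\e_G(W^\e)=\deg^{PF}_{V^\e}(W^\e)=\deg^{PF}_{V^e}(Q)=\deg^{KM}_{\mG}(X).\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:better}}\label{app:better}
Write $v\equiv v^{a,b}$, $\Omega\equiv r^{-1}(U)$ and
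\[
F(y)\equiv y-r(y)-v(r(y)).
\]
Then $\beta(a,y)-b=D(r(y))^{-1}F(y)$. On $\A\times\Omega$, consider the homotopy
\[
(a',y)\mapsto\big(a'-a,\ (1-t)[\beta(a',y)-b]+tF(y)\big).
\]
At $a'=a$, the second entry is $F(y)$ multiplied by a diagonal matrix with positive diagonal. So the set of zeros is the same compact set for all $t$. By (D2) and (D3), the degree \eqref{eq:deg} equals $\Deg(F,\Omega)$.

Next, writing $p=r(y)$, consider
\[
H_t(y)\equiv y-(1-t)\big(p+v(p)\big)-t\,g(p).
\]
It joins $F$ to $\mathrm{id}-g\circ r$. If $H_t(y)=0$, then $y-p=(1-t)v(p)+t(g(p)-p)$. Taking the inner product with $g(p)-p$ and using \eqref{eq:proj}, we obtain
\[
0\ \ge\ \langle y-p,\,g(p)-p\rangle=(1-t)\,\gamma_V(p,g(p))+t\,\Vert g(p)-p\Vert^2.
\]
The right side is positive when $p\in\partial U$, so $H$ has no zero with $r(y)\in\partial U$. Its zeros in $[0,1]\times\Omega$ are therefore its zeros in the closed set $[0,1]\times r^{-1}(\cl U)$. They form a compact set, because $H_t(y)-y$ is bounded. By (D2),
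\[
\Deg(F,\Omega)=\Deg(\mathrm{id}-g\circ r,\Omega)=I(g,U),
\]
as claimed.\qed

\subsection{Proof of Proposition \ref{prop:nash}}\label{app:nash}
Fix a marginal-payoff map $v$ of $V$. For $y\in\R^d$ and $s\in P$, let $V[y,s]$ be the game on $P$ with payoff functions
\[
p\mapsto V_n(p)+\langle y_n-s_n-v_n(s),\,p_n\rangle.
\]
Its marginal payoff at $s$ is $y-s$. By \eqref{eq:eq}, $s$ is an equilibrium of $V[y,s]$ if and only if $s=r(y)$. Define a continuous map $h:\R^d\times\R^d\to P$ by $h(y,x)\equiv f\big(V[y,r(x)],r(x)\big)$. Then
\begin{equation}\label{eq:h}
h(y,x)=x\iff x=r(y).
\end{equation}
Indeed, either side forces $x\in P$, and for $x\in P$ both sides say that $x$ is an equilibrium of $V[y,x]$.

For $p\in P$ and $t\in(0,1]$, define $x_t(p)\in\R^d$ and $g_t(p)\in P$ by
\begin{align*}
p&=(1-t)\,\Phi(p)+t\,x_t(p),\\
g_t(p)&=(1-t)\,\Phi(p)+t\,h\big(p+v(p),\,x_t(p)\big).
\end{align*}
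Since $\Vert g_t(p)-\Phi(p)\Vert\le t\operatorname{diam}(P)$, setting $g_0\equiv\Phi$ gives a continuous homotopy on $[0,1]\times P$. Since $x_1(p)=p$ and $V[p+v(p),p]=V$, it ends at $g_1=f(V,\cdot)$. For $t>0$, comparing the two lines and using \eqref{eq:h} gives
\[
g_t(p)=p\iff x_t(p)=r(p+v(p))=\Phi(p)\iff p=\Phi(p).
\]
So every $g_t$ has $E(V)$ as its set of fixed points. By (D2) and Corollary \ref{cor:better}(1),
\[
I(f(V,\cdot),U)=I(\Phi,U)=\deg^{PF}_V(U),
\]
as claimed.\qed

\begin{thebibliography}{99}\small

\bibitem[Bochnak et~al.(1998)]{BCR1998}
J.~Bochnak, M.~Coste and M.-F. Roy. \textit{Real Algebraic Geometry}. Springer, 1998.

\bibitem[Demichelis and Germano(2000)]{DG2000}
S.~Demichelis and F.~Germano. On the indices of zeros of Nash fields. \textit{Journal of Economic Theory}, 94:192--217, 2000.

\bibitem[Demichelis and Ritzberger(2003)]{DR2003}
S.~Demichelis and K.~Ritzberger. From evolutionary to strategic stability. \textit{Journal of Economic Theory}, 113:51--75, 2003.

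\bibitem[Dold(1972)]{D1972}
A.~Dold. \textit{Lectures on Algebraic Topology}. Springer, 1972.

\bibitem[Govindan and Wilson(1997)]{GW1997}
S.~Govindan and R.~Wilson. Equivalence and invariance of the index and degree of Nash equilibria. \textit{Games and Economic Behavior}, 21:56--61, 1997.

\bibitem[Govindan and Wilson(2002)]{GW2002}
S.~Govindan and R.~Wilson. Structure theorems for game trees. \textit{Proceedings of the National Academy of Sciences}, 99:9077--9080, 2002.

\bibitem[Govindan and Wilson(2005)]{GW2005}
S.~Govindan and R.~Wilson. Essential equilibria. \textit{Proceedings of the National Academy of Sciences}, 102:15706--15711, 2005.

\bibitem[G\"ul et~al.(1993)]{GPS1993}
F.~G\"ul, D.~Pearce and E.~Stacchetti. A bound on the proportion of pure strategy equilibria in generic games. \textit{Mathematics of Operations Research}, 18:548--552, 1993.

\bibitem[Kohlberg and Mertens(1986)]{KM1986}
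E.~Kohlberg and J.-F. Mertens. On the strategic stability of equilibria. \textit{Econometrica}, 54:1003--1037, 1986.

\bibitem[McLennan(1989)]{M1989}
A.~McLennan. Fixed points of contractible valued correspondences. \textit{International Journal of Game Theory}, 18:175--184, 1989.

\bibitem[Nash(1951)]{N1951}
J.~Nash. Non-cooperative games. \textit{Annals of Mathematics}, 54:286--295, 1951.

\bibitem[Pahl(2023)]{P2023}
L.~Pahl. Polytope-form games and index/degree theories for extensive-form games. \textit{Games and Economic Behavior}, 141:444--471, 2023. arXiv:2201.02098.

\bibitem[Pahl(2026)]{P2026}
L.~Pahl. Index and robustness of mixed equilibria: an algebraic approach. arXiv:2603.04298, 2026.

\bibitem[Pahl and Pimienta(2025)]{PP2025}
L.~Pahl and C.~Pimienta. Robust equilibria in generic extensive-form games. Working paper, 2025. arXiv:2412.18449.

\bibitem[Ritzberger(1994)]{R1994}
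K.~Ritzberger. The theory of normal form games from the differentiable viewpoint. \textit{International Journal of Game Theory}, 23:207--236, 1994.

\bibitem[Robinson(1992)]{R1992}
S.~M. Robinson. Normal maps induced by linear transformations. \textit{Mathematics of Operations Research}, 17:691--714, 1992.

\bibitem[von Stengel(1996)]{vS1996}
B.~von Stengel. Efficient computation of behavior strategies. \textit{Games and Economic Behavior}, 14:220--246, 1996.

\end{thebibliography}

\end{document}
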